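\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title[Jacobi fields of Delaunay solutions]{Jacobi fields of Delaunay solutions to the Cahn--Hilliard equation: wide necks and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hern\'andez and Kowalczyk showed that the solution of the Cahn--Hilliard equation in $\R^3$ modelled on a fixed Delaunay unduloid has exactly six Jacobi fields of temperate growth when its transition layer is thin enough. We study the whole family of Delaunay solutions. None of them has an $L^2$ Jacobi field. There are exactly six temperate Jacobi fields as soon as the neck radius exceeds an absolute multiple of the layer thickness. Unlike for Delaunay surfaces, this count does not hold on the whole family: for every small Lagrange multiplier some Delaunay solution has at least seven.
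\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}

Equilibria of a two-phase mixture in the van der Waals--Cahn--Hilliard model are critical points of
\[
\int \Big(\frac{\ve^2}{2}|\nabla w|^2+\frac14(1-w^2)^2\Big)
\]
with prescribed mass. For small $\ve$ the phases meet in a thin layer around a surface of constant mean curvature (CMC), see Modica \cite{M2} and Hutchinson and Tonegawa \cite{HT}. Conversely, Pacard and Ritor\'e \cite{PR} built such layers around nondegenerate CMC hypersurfaces of compact manifolds. In the whole space the equation reads
\begin{equation}\label{CHe}
\ve\Delta w+\ve^{-1}(w-w^3)=\ell_\ve\quad\text{in }\R^3 .
\end{equation}
We write points of $\R^3$ as $(x,z)\in\R^2\times\R$, and $r=|x|$. For each Delaunay unduloid $D_\tau$, $0<\tau<1$, Hern\'andez and Kowalczyk \cite{HK1} found, for small $\ve$, an axially symmetric and $z$-periodic solution $w_\tau$ with its layer along $D_\tau$. They then proved the following.

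\begin{theorem}[\cite{HK2}]\label{thmHK}
Fix $\tau\in(0,1)$ and let $\ve$ be small, depending on $\tau$. The linearization of \eqref{CHe} at $w_\tau$ has no kernel in $L^2$. For some $a>0$, its solutions with $e^{-a|z|}\phi\in L^2(\R^3)$ form a space of dimension $6$, generated by the translations, the rotations and the variation of $\tau$.
\end{theorem}

The proof perturbs from the corresponding count on $D_\tau$, which is valid for every $\tau$ \cite{MP}, and it gives no control of the admissible $\ve$ as $\tau$ approaches $0$ or $1$. One would like to know whether the conclusion holds for all solutions of Delaunay type. We prove it for all those with a wide neck, and we show that it is false in general.

The function $u(X)=w(\sqrt2\,\ve X)$ solves
\begin{equation}\label{CH}
\Delta u=W'(u)\quad\text{in }\R^3,\qquad W'(u)=2u^3-2u-\delta,
\end{equation}
with $\delta=-2\ve\ell_\ve$. When $w_\tau$ is taken positive near the axis, $\delta$ is positive, see \cite[Section 2.3]{HK2} and \cite{R}. For $0\le\delta<\delta_*=4/(3\sqrt3)$ the potential $W$ has two local minima $u_-<0<u_+$. We normalize $W(u_-)=0$ and put $\kappa=-W(u_+)\geq 0$.

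A \emph{Delaunay solution} of half period $L$ is a solution $u=u(r,z)$ of \eqref{CH}, with $0<\delta<\delta_*$ and $u_-<u<u_+$, which is even about $z=0$ and about $z=L$, tends to $u_-$ as $r\to\infty$ uniformly in $z$, and satisfies
\[
u_r<0\quad\text{for }r>0,\qquad u_z>0\quad\text{for }0<z<L .
\]
Its \emph{neck radius} $\rho_0$ is the zero of $u(\cdot,0)$, or $0$ if there is none. Its \emph{force} is
\[
F(u)=\int_0^\infty\Big(\frac{u_r^2-u_z^2}{2}+W(u)\Big)r\,dr ,
\]
which does not depend on $z$. We set
\[
\cL=\Delta-W''(u),\qquad \cK_a=\{\phi:\ \cL\phi=0,\ e^{-a|z|}\phi\in L^2(\R^3)\}.
\]

\begin{theorem}\label{main}
There is an absolute constant $\rho_*$ such that the following hold for every Delaunay solution $u$ and all small $a>0$, depending on $u$.
\begin{itemize}
\item[(i)] The operator $\cL$ has no kernel in $L^2(\R^3)$.
\item[(ii)] The elements of $\cK_a$ with zero mean on the circles around the axis are the linear combinations of $u_{x_i}$ and $zu_{x_i}-x_iu_z$, $i=1,2$.
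\item[(iii)] If $\rho_0\ge\rho_*$, then $\dim\cK_a=6$. In this case the Delaunay solutions near $u$ with the same $\delta$ form a smooth curve on which $F$ is a coordinate, and $\cK_a$ is spanned by $u_z$, $\partial_Fu$ and the four fields in \emph{(ii)}.
\end{itemize}
\end{theorem}

Parts (i) and (ii) need no small parameter. In the variables of \eqref{CHe}, part (iii) asks only that the neck radius be at least $\sqrt2\rho_*\ve$. We check in Section \ref{secw} that $w_\tau$ is a Delaunay solution, so Theorem \ref{main} contains Theorem \ref{thmHK}. The hypothesis on the neck cannot be dropped, even for small $\ve$.

\begin{theorem}\label{counter}
For every sufficiently small $\delta>0$ there is a Delaunay solution with at least seven linearly independent Jacobi fields that grow at most quadratically in $z$ and belong to $\cK_a$ for every $a>0$.
\end{theorem}

These exceptional solutions have $\rho_0<\rho_*$. We do not determine whether they can have $\rho_0>0$.

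The number of temperate Jacobi fields of an end is the linear input for the moduli space theory of CMC surfaces \cite{KMP} and for gluing constructions \cite{MP}. For \eqref{CHe}, solutions with several Delaunay ends were constructed by Kowalczyk and Rizzi \cite{KR}, and the symmetry of periodic solutions was studied by Rizzi \cite{R}. Theorem \ref{main} provides this input uniformly in the Delaunay parameter, and Theorem \ref{counter} shows that it is not available for all ends.

We do not compare $\cL$ with the Jacobi operator of a surface. Theorem \ref{main}(iii) comes from an inequality for the second variation on half a period, for which $u_z$ is an exact null vector. For Theorem \ref{counter} we follow the family from the cylinder to a chain of distant droplets and show that $F$ is not monotone. The reason is a logarithmic correction to the Liouville equation which governs two nearly touching droplets.

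Throughout, $C$ and $c$ are positive constants, independent of the solution unless we say otherwise. Integrals of axially symmetric functions are taken with respect to $r\,dr\,dz$ when no measure is shown.

\section{Preliminaries}

\subsection{Known results and balancing formulas}
We use the following published results.
\begin{itemize}
\item[(M)] Bounded solutions of \eqref{CH} satisfy $|\nabla u|^2\le2(W(u)+\kappa)$ \cite{M1}.
\item[(S)] A bounded solution of $\Delta u=W'(u)$ in $\R^2$ is stable if and only if its linearization has a positive solution. Every directional derivative of $u$ is then a multiple of that solution, so $u$ is constant or a strictly monotone function of one variable \cite{BCN,GG}. For $\delta=0$, a bounded solution in $\R^3$ with $u_z>0$ depends on one variable \cite{AC}.
\item[(C)] For $0<\delta<\delta_*$ there is exactly one radial solution $u_c>u_-$ in $\R^2$ tending to $u_-$. It is decreasing, and its linearization has no radial kernel in $L^2$ \cite[Theorem 2]{LR}. We call it the cylinder.
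\end{itemize}

Put $T=\frac12(u_r^2-u_z^2)+W(u)$ and $S=\frac12(u_z^2-u_r^2)+W(u)$. An axially symmetric solution satisfies the usual conservation laws (compare \cite{G})
\begin{equation}\label{cons}
\partial_z(rT)=\partial_r(ru_ru_z),\qquad \partial_rS=\partial_z(u_ru_z)+u_r^2/r .
\end{equation}
A Delaunay solution converges to $u_-$ exponentially in $r$, with its derivatives. Integrating \eqref{cons} we find that $F$ is independent of $z$, and that
\begin{gather}
J(r):=r\int_0^L|u_r|u_z\,dz=\int_0^r\big(T(s,0)-T(s,L)\big)s\,ds,\label{J}\\
\int_z^LS(r,z')\,dz'=-\int_r^\infty\Big(|u_r|u_z(s,z)+\frac1s\int_z^Lu_r^2\,dz'\Big)ds<0\qquad(0\le z<L).\label{Sneg}
\end{gather}

\subsection{The solution near its nodal set}
Call a solution $u(r,z)$ of \eqref{CH}, with $0\le\delta<\delta_*$, \emph{admissible} if $u_-<u<u_+$ and $u_r<0$ for $r>0$. Let $\Gamma=\{u=0\}$.

\begin{lemma}\label{flat}
\emph{(a)} Let $u_n$ be admissible and $P_n=(r_n,z_n)\in\Gamma_n$, with $r_n\to\infty$. Then $\delta_n\to0$, and along a subsequence $u_n(P_n+y)\to\tanh(\nu\cdot y)$ in $C^2_{loc}(\R^2)$, with $|\nu|=1$. Every positive solution in $\R^2$ of the linearization at this limit is a multiple of $\sech^2(\nu\cdot y)$.

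\emph{(b)} If $\delta$ is small and $u$ is admissible, then
$|u-u_\pm|+|\nabla u|\le Ce^{-\frac32\dist(\cdot,\Gamma)}$ in $\{\pm u>0\}$.
\end{lemma}

\begin{proof}
The positive function $-u_r$ is annihilated by $\cL-r^{-2}$. By Harnack's inequality the limit in (a) is therefore stable, and (S) applies. The constant $0$ is unstable. A monotone profile joins two critical points of $W$ at the same level, which forces $\delta=0$. This gives (a).

If $\delta_n\to0$ and $\dist(X_n,\Gamma_n)\to\infty$, a limit of $u_n(X_n+\cdot)$ is an entire solution of one sign with $\delta=0$. By sliding small multiples of a Dirichlet eigenfunction, it equals $0$ or $\pm1$. The value $0$ is excluded because $-\cL+r^{-2}\ge0$ on axially symmetric functions, while $W''(0)<0$. So $u$ is close to $u_\pm$ far from $\Gamma$. Since $W''(\pm1)=4$, radial barriers give (b).
\end{proof}

\subsection{The shape of a Delaunay solution}
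For small $\delta$, formula \eqref{Sneg} at $r=z=0$ shows that $W(u)<0$ somewhere on the axis. Hence, by the strong maximum principle,
\begin{equation}\label{top}
u\to1\ \text{ on bounded neighbourhoods of }(0,L),\quad\text{as }\delta\to0 .
\end{equation}
Thus $\Gamma_0=\Gamma\cap\{0\le z\le L\}$ is an increasing arc in the $(r,z)$ half-plane, ending at a point $(\rho_1,L)$, and $\rho_1\to\infty$ as $\delta\to 0$. Put $\sigma_\delta=\int_{u_-}^{u_+}\sqrt{2(W+\kappa)}$, so that $\sigma_\delta\to\sigma:=4/3$.

\begin{lemma}\label{shape}
Let $u$ be a Delaunay solution with $\delta$ small, and let $(r,z)\in\Gamma_0$. Then
\begin{gather}
\rho_1-r\le C(1+L-z)^2,\label{s1}\\
J(t)\ge\int_0^t\big(T(s,0)+\kappa\big)s\,ds-C\rho_1e^{-c\sqrt{\rho_1-t}}\qquad(0\le t\le\rho_1),\label{s2}\\
\int_0^rJ(s)\,\frac{ds}s\le\sigma_\delta z+C.\label{s3}
\end{gather}
If $\rho_0$ is large, then also
\begin{equation}\label{s4}
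r-\rho_0\le Ce^{z/10}.
\end{equation}
\end{lemma}

\begin{proof}
By (M) we have $S\ge u_z^2-\kappa$. So \eqref{Sneg} and the Cauchy--Schwarz inequality give $u(r,L)-u(r,z)\le\sqrt\kappa\,(L-z)$. By Lemma \ref{flat} and evenness, $u(\rho_1-1,L)\ge1/2$. Therefore
\begin{equation}\label{thick}
L-z\ge1/(2\sqrt\kappa)\quad\text{on }\Gamma_0\cap\{r\le\rho_1-1\}.
\end{equation}
The distance $d(s)$ from $(s,L)$ to $\Gamma$ is then at least
$\max\{\rho_0-s,\,s-\rho_1,\,\min(\rho_1-1-s,\,1/(2\sqrt\kappa))\}$.
By Lemma \ref{flat}(b), $T(s,L)\le-\kappa\mathbf 1_{\{s<\rho_1\}}+Ce^{-d(s)}$. On the other hand $T(s,0)\ge-\kappa\mathbf 1_{\{s<\rho_0\}}$. Computing $F$ on both planes we get
\[
-\tfrac12\kappa\rho_0^2\le F\le-\tfrac12\kappa\rho_1^2+C\rho_1+Ce^{-1/(2\sqrt\kappa)}(\rho_1^2-\rho_0^2).
\]
Hence $\rho_1-\rho_0\le C/\kappa$, and \eqref{s1} follows from \eqref{thick}. In turn \eqref{s1} gives $d(s)\ge c\sqrt{\rho_1-s}-C$ for $s\leq\rho_1$, and \eqref{s2} follows from \eqref{J}.

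The left side of \eqref{s3} is the integral of $|u_r|u_z\,ds\,dz'$ over $(0,r)\times(0,L)$. By (M), the part with $z'<z$ is at most $\sigma_\delta z$. In the other part the distance to $\Gamma$ is at least $\min(r-s,z'-z)$. Where $r-s\le z'-z$, use $|u_r|\le Ce^{-(r-s)}$ and $\int u_z\,dz'\le C$. Elsewhere use $u_z\le Ce^{-(z'-z)}$ and $\int|u_r|\,ds\le C$. This proves \eqref{s3}.

For \eqref{s4} we may assume that $b=\rho_1-\rho_0$ is large. Since $T(s,0)+\kappa\ge u_r^2/2$, Lemma \ref{flat}(a) and \eqref{s2} give
\[
J\ge c\rho_0-C(\rho_0+b)e^{-c\sqrt b}\ge c\rho_0/2\quad\text{on }[\rho_0+1,\rho_0+b/2].
\]
By \eqref{s3}, $z\ge c\rho_0\log\big(1+\frac{r-\rho_0}{2\rho_0}\big)-C$. If $c\rho_0\ge10$, Bernoulli's inequality yields \eqref{s4}.
\end{proof}

\subsection{The solutions $w_\tau$}\label{secw}
A nonconstant $z$-periodic solution which tends to $u_-$ as $r\to\infty$ is admissible after a translation, see \cite{FMR,R}. By the expansion of $w_\tau$ in \cite[Section 2.3]{HK2}, its rescaled nodal set is a nonconstant graph $r=\rho(z)$, whose slope stays bounded and whose minimum tends to infinity as $\ve\to0$. So the next lemma applies to it.

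\begin{lemma}\label{sym}
Let $u$ be admissible and periodic in $z$, with $\Gamma=\{r=\rho(z)\}$, $\rho$ nonconstant and $|\rho'|\le\Lambda$. If $\min\rho$ is large, depending on $\Lambda$, then a translate of $u$ is a Delaunay solution.
\end{lemma}

\begin{proof}
We first show that $u$ is even about each critical point of $\rho$. Otherwise there is a sequence with $\min\rho\to\infty$, $\rho'(0)=0$ and $d=u(r,z)-u(r,-z)\not\equiv0$. Let $X_n=(r_n,z_n)$ maximize $|d|e^{-z/10}$ on $\{z\ge0\}$. Around $X_n$, both $u$ and its reflection converge to $\pm1$, or to a flat layer which is not horizontal. The two limits coincide. For bounded $z_n$ this holds because $\rho'(0)=0$. For $z_n\to\infty$ it holds because they differ by at most $Ce^{y_z/10}$ as $y_z\to-\infty$.

Thus $d(X_n+y)/d(X_n)$ converges to a nonzero Jacobi field $\phi$ of the common limit, with $|\phi|\le Ce^{|y|/10}$. This is impossible for the limits $\pm1$. For the limit $\tanh t$, with tangential coordinate $s$, barriers give $|\phi|\le Ce^{|s|/10-|t|}$. The operator $-\partial_t^2+4-6\sech^2t$ has eigenvalues $0,3$ and essential spectrum $[4,\infty)$. So the squared norm $g(s)$ of the part of $\phi(s,\cdot)$ orthogonal to $\sech^2$ satisfies $g''\ge6g$ and vanishes. Hence $\phi=(\alpha+\beta s)\sech^2t$. If $z_n\to\infty$, then $|\phi|\le e^{y_z/10}$ forces $\alpha=\beta=0$. If $z_n$ is bounded, the same follows from $d=d_z=0$ at $(\rho(0),0)$. This is a contradiction.

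Translate so that $(0,L)$ is a maximal interval on which $\rho'>0$. Then $u_z=0$ on $z=0,L$, and $u_z>0$ on $\Gamma$ in between. By Lemma \ref{flat}, $|\nabla u|=1-u^2+o(1)$ uniformly. So off $\Gamma$
\[
\cL\big(|u|-u^2/4\big)=-\tfrac12+\tfrac32u^2-4|u|^3+o(1)\le-\tfrac14 .
\]
Adding a small constant gives a supersolution with positive infimum on each side of $\Gamma$. The maximum principle then yields $u_z>0$ for $0<z<L$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The Fourier--Laplace transform and the $L^2$ kernel}
Part (i) follows from the method of Thomas \cite{T}. For its use with partially decaying potentials see \cite{FK}. Write $W''(u)=m^2-V_0$, where $m^2=W''(u_-)>0$ and $V_0\to0$ as $r\to\infty$. On $\R^2\times(\R/2L\mathbb Z)$ the operator
\[
A(\zeta)=-\Delta_x-(\partial_z+i\zeta)^2+m^2
\]
has symbol $|p|^2+(\zeta+\pi j/L)^2+m^2$. It is invertible on the connected open set obtained by removing from $\mathbb C$ the half-lines $\{\operatorname{Re}\zeta\in\frac\pi L\mathbb Z,\ |\operatorname{Im}\zeta|\ge m\}$. On this set $V_0A(\zeta)^{-1}$ is compact and holomorphic. For $\zeta=\frac\pi{2L}+iy$ the imaginary part of the symbol has modulus at least $\pi|y|/L$, so $\|V_0A(\zeta)^{-1}\|<1$ for large $y$. By the analytic Fredholm theorem, $A(\zeta)-V_0$ is invertible off a discrete set. The Fourier--Laplace transform of an $L^2$ Jacobi field lies in its kernel for almost every real $\zeta$, and therefore vanishes.

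\subsection{The second variation on half a period}
Let $\Omega=\R^2\times(0,L)$, $\xi=u_z$, and
\[
Q(\phi)=\int_\Omega|\nabla\phi|^2+W''(u)\phi^2 .
\]
Let $H_1\subset H^1(\Omega)$ consist of the functions with zero angular mean. Let $H_0\subset H^1(\Omega)$ consist of the axially symmetric functions with
\begin{equation}\label{constraint}
\int_0^\infty\phi\,\xi_z\,r\,dr=0\quad\text{on }z=0\text{ and on }z=L .
\end{equation}

\begin{proposition}\label{cell}
The form $Q$ is nonnegative on $H_1$, with null space $\operatorname{span}\{u_{x_1},u_{x_2}\}$. If $\rho_0$ is larger than an absolute constant, then $Q$ is nonnegative on $H_0$, with null space $\R\xi$.
\end{proposition}

\begin{proof}
Since $u_{rz}=0$ on $\partial\Omega$, the energy of the angular mode $\phi_je^{ij\theta}$, $j\ne0$, is a positive multiple of
\[
\int u_r^2\,|\nabla(\phi_j/u_r)|^2+(j^2-1)\,|\phi_j|^2r^{-2}.
\]
This proves the first statement.

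In the rest of the proof, $o(1)$ refers to $\rho_0\to\infty$. By Lemma \ref{flat}(a), evenness and monotonicity in $r$, we have $\delta=o(1)$ and
\begin{equation}\label{vertical}
u(r,z)=\tanh(\rho_0-r)+o(1)\quad\text{uniformly in $r$, for bounded }z.
\end{equation}
The same holds near $z=L$, with $\rho_1$. Moreover $L\to\infty$, since otherwise \eqref{vertical} would give $0=Q(\xi)\ge(\pi^2/L^2-o(1))\|\xi\|^2$. Let $m_0$ be the supremum of $\xi$ over the points of $\Omega$ within distance $1$ of $(\rho_0,0)$.

\begin{lemma}\label{hardy}
For large $\rho_0$ and all axially symmetric $\varphi\in H^1_0(\Omega)$,
\[
\int_\Omega e^{-z}\xi^2\le C\rho_0m_0^2,\qquad
\inf_{t\in\R}\int_\Omega e^{-z}(\varphi-t\xi)^2\le CQ(\varphi).
\]
The corresponding estimates hold at the plane $z=L$, with the weight $e^{-(L-z)}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{hardy}]
For $h$ bounded and Lipschitz we have $Q(\xi h)=\int\xi^2|\nabla h|^2$. Fix $K$ so that $W''(u)\ge3$ at distance at least $K-1$ from $\Gamma$, and let $N$ be the $K$-neighbourhood of $\Gamma$ in $\Omega$. Let $\chi$ be a cutoff which vanishes within distance $K-1$ of $\Gamma$ and equals $1$ outside $N$. Then $3\int\chi^2e^{-z}\xi^2h^2\le Q(\chi e^{-z/2}\xi h)$, and expanding the right side gives
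\begin{equation}\label{agmon}
\int_\Omega e^{-z}\xi^2h^2\le CQ(\xi h)+C\int_Ne^{-z}\xi^2h^2 .
\end{equation}

Let $P_j=(r_j,z_j)$ be the point of $\Gamma_0$ at arclength $j$ from $(\rho_0,0)$. The convex sets $B_j=B_{K+1}(P_j)\cap\{0<z<L\}$ of the half-plane cover $N$. They have bounded overlap because $\Gamma_0$ is monotone. Let $m_j$ be the supremum of $\xi$ on $B_1(P_j)\cap\Omega$. By the interior and boundary Harnack inequalities, $\xi$ is comparable on $B_j$ to the concave function $m_j\min(1,z,L-z)$, and $m_{j+1}$ is comparable to $m_j$. So the Poincar\'e inequality with weight $\xi^2$ holds on $B_j$ with a uniform constant. Put $a_j=r_jm_j^2$, and let $h_j$ be the weighted mean of $h$ on $B_j$. Then $\sum a_j(h_{j+1}-h_j)^2\le CQ(\xi h)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{chain}
\int_{B_j}\xi^2h^2\le C(1+j)\max_{i\le j}\frac{a_j}{a_i}\,\big(a_0h_0^2+Q(\xi h)\big).
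\end{equation}

We estimate $a_j/a_i$. By Lemma \ref{flat}(a), $m_{i+1}\le e^{1/20}m_i$ when $P_i$ is farther than a fixed constant from both planes. By \eqref{vertical}, this excludes only a bounded number of indices. If $\xi(P_i)<1/2$, then $\Gamma_0$ is steep near $P_i$ and $z_{i+1}-z_i\ge1/2$. Given $i\le j$, let $i'$ be the first index in $[i,j]$ with $\xi(P_{i'})\ge1/2$, or $i'=j$ if there is none. Then $i'-i\le2z_j$, and
\[
m_j\le Cm_{i'}\le Ce^{z_j/10}m_i .
\]
Hence $a_j/a_i\le C(1+j)e^{z_j/5}$. By \eqref{s4}, $1+j\le1+z_j+r_j-\rho_0\le Ce^{z_j/10}$. So \eqref{chain} multiplied by $e^{-z_j}$ can be summed, and with \eqref{agmon} we obtain
\[
\int_\Omega e^{-z}\xi^2h^2\le C\big(a_0h_0^2+Q(\xi h)\big).
\]
Take $h=1$ for the first estimate. For the second, take $h=\varphi/\xi-t$ with $\varphi\in C_c^\infty(\Omega)$ and $t$ such that $h_0=0$, and use density. At $z=L$ the argument is the same, with \eqref{s1} in place of \eqref{s4}.
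\end{proof}

We return to the Proposition. Let $\phi\in H_0$, and let $g$ be its trace on $z=0$. Consider the radial operator $A=-\Delta_x+W''(u(r,0))$ on $L^2(r\,dr)$. By \eqref{vertical} its lowest eigenvalue is $o(1)$ and the rest of its spectrum lies in $[2,\infty)$. Its normalized ground state $\mathsf e>0$ satisfies $\mathsf e\ge c\rho_0^{-1/2}$ for $|r-\rho_0|\le1$. Write $g=\alpha\mathsf e+g^\perp$, and put
\[
G^\perp=\chi(z)e^{-z\sqrt A}g^\perp,\qquad G=G^\perp+\alpha\chi(z)e^{-2z}\mathsf e ,
\]
where $\chi=1$ for $z\le L-1$ and $\chi=0$ near $z=L$. By \eqref{vertical} and the exponential decay of $G^\perp$,
\[
\|e^{z/2}\cL G^\perp\|_{L^2(\Omega)}\le o(1)\|g\|,
\]
where $\|g\|$ is the norm in $L^2(r\,dr)$. Green's formula, \eqref{constraint} and Lemma \ref{hardy} give
\[
|\alpha|\int\mathsf e\,\xi_z(r,0)\,r\,dr=\Big|\int_\Omega\xi\,\cL G^\perp\Big|\le o(1)\sqrt{\rho_0}\,m_0\|g\| .
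\]
The integral on the left is at least $c\sqrt{\rho_0}\,m_0$ by Hopf's lemma. So $|\alpha|\le o(1)\|g\|$, and therefore
\[
\|e^{z/2}\cL G\|_{L^2(\Omega)}\le o(1)\|g\|,\qquad Q(G)\ge(\sqrt2-o(1))\|g\|^2,\qquad\int_\Omega\xi\,\cL G=0 .
\]
The last equality is again \eqref{constraint}.

Extend the trace $\tilde g$ on $z=L$ in the same way to a function $\tilde G$. Write $\phi=G+\tilde G+\varphi$ with $\varphi\in H^1_0(\Omega)$. We have $|Q(G,\tilde G)|\le o(1)\|g\|\|\tilde g\|$. By Lemma \ref{hardy}, for a suitable $t$,
\[
|Q(G,\varphi)|=\Big|\int_\Omega(\varphi-t\xi)\,\cL G\Big|\le o(1)\|g\|\,Q(\varphi)^{1/2},
\]
and likewise for $\tilde G$. Hence $Q(\phi)\ge\|g\|^2+\|\tilde g\|^2+\frac12Q(\varphi)$ for large $\rho_0$. The right side vanishes only if $\phi\in\R\xi$.
\end{proof}

\subsection{The temperate Jacobi fields}
For $\phi,\phi'\in\cK_a$ the flux
\[
\omega(\phi,\phi')=\int_{\R^2}(\phi\,\phi'_z-\phi_z\,\phi')\,dx
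\]
is independent of $z$. The space $\cK_a$ splits into its axially symmetric part and its part with zero angular mean.

\begin{lemma}\label{growth}
Let $a>0$ be small, depending on $u$, and let $\phi\in\cK_a$. If $\phi$ has zero angular mean and $\omega(\phi,u_{x_i})=0$ for $i=1,2$, then $\phi\in\operatorname{span}\{u_{x_1},u_{x_2}\}$. If $\rho_0$ is as in Proposition \ref{cell}, $\phi$ is axially symmetric and $\omega(\phi,\xi)=0$, then $\phi\in\R\xi$.
\end{lemma}

\begin{proof}
We use an energy argument of Saint-Venant type, with constants depending on $u$. Let $Q_j$ be the energy of $\phi$ in $\Omega_j=\{jL<z<(j+1)L\}$. In the second case $\omega(\phi,\xi)=0$ gives \eqref{constraint} on every plane $z=jL$. So in both cases Proposition \ref{cell} applies in each $\Omega_j$. Since $Q$ is a compact perturbation of a coercive form, there are translation fields $Z_j$ in the relevant null space with
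\[
\|\phi-Z_j\|^2_{H^1(\Omega_j)}\le CQ_j .
\]
On the planes $z=nL$ we have $\xi=0$ and $\partial_zu_{x_i}=0$. Together with the flux conditions this gives $\int\phi\phi_z=\int(\phi-Z_j)(\phi-Z_j)_z$ on each such plane. Test the equation of $\phi-Z_j$ against $\phi-Z_j$ times a linear function of $z$. We find $|\int\phi\phi_z|\le CQ_j$ on both faces of $\Omega_j$. Hence $E_n=\sum_{j=-n}^{n-1}Q_j$ satisfies
\[
0\le E_n=\int_{z=nL}\phi\phi_z-\int_{z=-nL}\phi\phi_z\le C(E_{n+1}-E_n).
\]
Since $E_n=O(e^{2anL})$, all $E_n$ vanish if $a$ is small. So $\phi=Z_0$ in $\Omega_0$, and everywhere by unique continuation.
\end{proof}

The part of $\cK_a$ with zero angular mean therefore has dimension at most $4$, which proves (ii). For $\rho_0\ge\rho_*$ the axially symmetric part has dimension at most $2$. Part (iii) now follows from the next lemma, which holds with no assumption on the neck.

\begin{lemma}\label{alt}
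Every Delaunay solution $u$ satisfies at least one of the following.
\begin{itemize}
\item[(A)] The nearby Delaunay solutions with the same $\delta$ form a smooth curve on which $F$ is a coordinate. The function $\partial_Fu$ is a nonzero Jacobi field, even in $z$, with at most linear growth.
\item[(B)] There are three independent axially symmetric Jacobi fields with at most quadratic growth in $z$, which lie in $\cK_a$ for all $a>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale $z$ by $L$. Regard \eqref{CH} as an equation for $L$ and for an even, axially symmetric function $u-u_-\in H^2(\R^2\times\R/2\mathbb Z)$. Adjoin the equation prescribing $F$, averaged over a period. The linearized system is Fredholm of index $0$. If it is injective, the inverse function theorem gives (A). Indeed, the signs of $u_r$ and $u_z$ persist for bounded $r$ by Hopf's lemma, and then for large $r$ by the maximum principle.

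Otherwise there is a nonzero Jacobi field $\phi=\phi_1+\beta z\xi$, with $\phi_1$ even and $2L$-periodic, along which $F$ is stationary. The variation of $F$ is
\[
\int_0^\infty\big(u_r\phi_r-\xi\phi_z+W'(u)\phi\big)r\,dr=\int_0^\infty(\phi\,\xi_z-\phi_z\xi)\,r\,dr .
\]
Integrating over $0<z<L$ we obtain $\int_\Omega(2\partial_z\phi_1+\beta\xi)\xi=0$. Since $\xi>0$ in $\Omega$, it spans the kernel of $\cL$ on odd periodic functions. So there is an odd periodic $\phi_2$ with $\cL\phi_2=-2\partial_z\phi_1-\beta\xi$. Using $\cL\phi_1=-2\beta\xi_z$, we see that
\[
z\phi_1+\tfrac12\beta z^2\xi+\phi_2
\]
is a Jacobi field. It is odd and not periodic, so it is independent of $\xi$ and $\phi$.
\end{proof}

\section{Proof of Theorem \ref{counter}}

\subsection{Two nearly parallel layers}\label{secAC}
In this subsection and the next, $\delta=0$. Let $\cS_\eta$ be the set of admissible solutions which are even in $z$ and satisfy $u_z>0$ for $z>0$ and $u(0,0)=-1+\eta$. For $u\in\cS_\eta$ put
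\[
k(r)=\frac1\sigma\int_0^rT(s,0)\,s\,ds,\qquad k=k(\infty).
\]

\begin{proposition}\label{toda}
As $\eta\to0$, uniformly for $u\in\cS_\eta$,
\[
k\to1\qquad\text{and}\qquad k\le1-c\,\eta^2\log(1/\eta).
\]
\end{proposition}

Solutions of this type were constructed from the Liouville equation by Agudelo, del Pino and Wei \cite{ADW}, and studied globally by Gui, Liu and Wei \cite{GLW}. In the units of \cite{GLW} our $k$ corresponds to the growth rate $\sqrt2\,k$. The sign in Proposition \ref{toda} is opposite to the one expected there, where this regime is placed slightly above $\sqrt2$. We use no result of these two papers.

We write $\lambda=1/\eta$ and
\[
v=1+u,\quad w=1-u^2,\quad\psi=\artanh u,\quad h=-\psi_r=|u_r|/w,\quad D=1-|\nabla\psi|^2 .
\]
A subscript $0$ denotes the trace on $z=0$, and $o(1)$ refers to $\eta\to0$. By (M), $D\ge0$.

The limit of $u$ as $z\to\infty$ is a stable radial solution in the plane, so it equals $1$ by (S). Thus $\Gamma\cap\{z>0\}$ is an increasing graph $z=q(r)$. Put $\ell=q(0)$. From $|\nabla\psi|\le1$ and Lemma \ref{flat}(b) we get $\frac12\log\lambda\le\ell\le C\log\lambda$. As $\eta\to0$, the solution approaches a flat layer around every point of $\Gamma$. For $r\to\infty$ this is Lemma \ref{flat}(a). For bounded $r$ the limit is stable, monotone in $z$ and axially symmetric, so it is $\tanh z$ by (S). Consequently
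\begin{equation}\label{small}
\ve_0:=\sup\,2wD\,e^{|\psi|}=o(1),\qquad|\nabla\psi|^2+2|u|\ge\tfrac12 .
\end{equation}
Let $E=w^2-u_z^2\ge w^2D$. Since $2T=E+u_r^2$, \eqref{cons} gives
\begin{gather}
\int_0^r(E+u_r^2)(s,z)\,s\,ds=2\sigma k(r)-2r\int_0^z|u_r|u_z\,dz',\label{Emass}\\
\sigma k(r)=r\int_0^\infty|u_r|u_z\,dz.\label{kflux}
\end{gather}
Finally, $\Delta\psi=-2uD$. With $\cA=w^{-2}\operatorname{div}(w^2\nabla\,\cdot\,)=\Delta-4u\nabla\psi\cdot\nabla$, this implies
\begin{equation}\label{psieq}
\cA\psi=-2u(1+|\nabla\psi|^2),\qquad(\cA+2wD)\psi_{x_i}=0 .
\end{equation}

\begin{lemma}\label{transport}
Let $f$ be bounded in $\R^3$ with $(\cA+2wD)f\ge0$. For small $\eta$, small $\theta>0$ and every $X=(x_0,z_0)$,
\[
f(X)\le e^{C(\ve_0+\theta+\theta|\psi(X)|)}\sup_{(x,z)\in\Gamma}f_+(x,z)\,e^{-\theta|x-x_0|}.
\]
\end{lemma}

\begin{proof}
Let $\Theta=1-e^{-|\psi|}$ and $b=(1+|x-x_0|^2)^{1/2}$. By \eqref{small} and \eqref{psieq}, off $\Gamma$ we have
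\[
\cA\Theta\le-\tfrac12e^{-|\psi|},\qquad\cA(|\psi|+\Theta)\le-\tfrac12,\qquad|\cA b|\le6 .
\]
Hence $B=\exp\big(\theta b+14\theta(|\psi|+\Theta)+14\ve_0\Theta\big)$ satisfies $(\cA+2wD)B<0$ off $\Gamma$ when $\theta$ and $\ve_0$ are small. Since $B\to\infty$ at infinity, the maximum principle applies to $f/B$ on each side of $\Gamma$.
\end{proof}

\begin{lemma}\label{liouville}
Let $v_*(s)=(1+3s^2/4)^{-1}$ and $k_*=1-v_*$. As $\eta\to0$ we have $k\to1$,
\begin{equation}\label{hbound}
q'(r)\le\frac C{\lambda+r},\qquad h\le\frac C{\lambda+r}\quad\text{in }\{\psi\le2\},
\end{equation}
and, uniformly for bounded $s$ and $0\le z\le\ell$,
\[
k(\lambda s)\to k_*(s),\qquad\lambda h(\lambda s,z)\to k_*(s)/s .
\]
\end{lemma}

\begin{proof}
The function $T_0=\frac12w_0^2(1+h_0^2)$ is comparable to the decreasing function $v_0^2\le\eta^2$. Hence
\[
k(r)\le C\eta^2r^2,\qquad r^2v_0^2\le Ck(r),\qquad k(r')\le C(r'/r)^2k(r)\quad(r'\ge r).
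\]
Let $R=\sup\{r:k(r)\le2\}$, so that $R\ge c\lambda$. On $[0,4(R+\lambda)]$ we then have
\begin{equation}\label{kr}
k(r)/r\le C(\lambda+r)^{-1},\qquad|(k(r)/r)'|+k(r)/r^2\le C(\lambda+r)^{-2}.
\end{equation}
By \eqref{kflux} and Harnack's inequality, $|u_r|u_z\le Ck(r)/r$ on $\Gamma$ for $r\ge1$. Also $|\nabla u|=1+o(1)$ on $\Gamma$, and $u_z=1+o(1)$ on $\Gamma\cap\{r\le1\}$. By continuity $u_z=1+o(1)$ on $\Gamma$ over the whole interval $[0,4(R+\lambda)]$. So on this part of $\Gamma$ the functions $q'$ and $h$ are at most $Ck(r)/r$ for $r\ge1$. For $r\le1$ they are at most $C\eta^2$, by Harnack's inequality for $-u_r/r$, which solves the linearized equation in $\R^4\times\R$. In particular $-\psi\le q(r)\le C\log(\lambda+r)$.

Apply Lemma \ref{transport} to $f=-\psi_{x_1}$, with $x_0=(r,0)$ and $\theta=(\lambda+r)^{-1/2}$. The points with $|x-x_0|\ge(\lambda+r)^{3/4}$ contribute at most $e^{-(\lambda+r)^{1/4}}$ to the supremum. We get
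\begin{equation}\label{hup}
h(r,z)\le Ce^{C\theta\psi_+}(\lambda+r)^{-1}\qquad\text{for }r\le2(R+\lambda).
\end{equation}
Write \eqref{kflux} as $\sigma k(r)/r=\int hw\,u_z\,dz$. By \eqref{hup}, the region $|\psi|\ge K$ contributes at most $Ce^{-K}/(\lambda+r)$. In the region $|\psi|\le K$, and for $r\ge\sqrt\lambda$, Lemma \ref{flat}(a) applied to the positive function $-u_r$ gives $h=(1+o(1))h(r,q(r))$. Since $\int_{-1}^1w\,du=\sigma$, we conclude that
\begin{equation}\label{hsharp}
h=\frac{k(r)}r+\frac{o(1)}{\lambda+r}
\end{equation}
on $\Gamma\cap\{r\le2(R+\lambda)\}$. For $r\le\sqrt\lambda$ this is immediate, since both $h$ and $k(r)/r$ are $O(\lambda^{-3/2})$.

Now fix $r\le R$ and apply Lemma \ref{transport} to $f$ and to $k(r)/r-f$. The latter is a subsolution because $D\ge0$. In view of \eqref{kr}, this extends \eqref{hsharp} to $0\le z\le q(r)$. On $z=0$ we obtain, for $r\le R$,
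\[
(\log v_0)'=-(2-v_0)h_0=-\frac{2k(r)}r+\frac{o(1)}{\lambda+r},\qquad k'(r)=\big(\tfrac32+o(1)\big)rv_0^2 .
\]
So $(\lambda v_0(\lambda s),k(\lambda s))$ converges locally uniformly to the regular solution of $v_*'=-2k_*v_*/s$, $k_*'=\frac32sv_*^2$ with $v_*(0)=1$, $k_*(0)=0$. This is the pair in the statement. Fix $s_0$ with $k_*(s_0)>0.9$. For $\lambda s_0\le r<R$ we have $(\log v_0)'\le-3/(2r)$, and hence $k(r)-k(\lambda s_0)\le Cs_0^{-2}+o(1)$. Taking $s_0$ large shows that $R=\infty$ and $k\to1$.
\end{proof}

\subsection{The logarithmic correction}

\begin{proof}[Proof of Proposition \ref{toda}]
It remains to prove the upper bound for $k$. We work in $z>0$. Put $p=w-u_z$, so that
\[
0\le p\le w,\qquad E=p(2w-p),\qquad p_z=2up+\Delta_xu .
\]
By \eqref{hbound} and Lemma \ref{flat}, $w\le Ce^{-c|z-q(r)|}$, and $\int_0^\infty p^2\,dz\to0$ as $r\to\infty$ for fixed $\eta$.

\emph{Step 1. A Pohozaev inequality.} Let $G_0=v_0^2-v_0^3/3$ and
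\[
P(r)=\int_0^\infty S\,dz-\sigma=\frac12\int_0^\infty(p^2-u_r^2)\,dz-G_0 .
\]
Then $P(\infty)=0$, and $P'=r^{-1}\int u_r^2\,dz$ by \eqref{cons}. So $(r^2P)'=r(\int p^2dz-2G_0)$. Since $\int u_z^2\,dz\le\sigma$, formula \eqref{kflux} gives $\int u_r^2\,dz\ge\sigma k(r)^2/r^2$. As $k(r)$ is increasing, $-r^2P\ge\sigma k(r)^2/2$. Thus for every $R$
\begin{equation}\label{poh}
\frac\sigma2k(R)^2\le\int_0^R\Big(2G_0-\int_0^\infty p^2\,dz\Big)r\,dr .
\end{equation}

\emph{Step 2. A lower bound for $\int p^2\,dz$.} Let
\[
\Phi=\tfrac14(1+w)p^2-\tfrac1{12}p^3,\qquad\Psi=\tfrac12p+\tfrac14E .
\]
Using $w_z=-2u(w-p)$ and the equation for $p$, one checks that
\[
p^2+\Phi_z=\tfrac12v^2(3-v)p^2+\Psi\Delta_xu .
\]
Let $\chi$ be a smooth function of $\psi$, hence of $u$, equal to $1$ for $\psi\le0$ and to $0$ for $\psi\ge1$, with $-2\le\chi_\psi\le0$. Where $\psi\ge0$ we have $\frac12v^2(3-v)\ge1$ and $|\chi_\psi\psi_z\Phi|\le p^2$. Integrating $p^2+(\chi\Phi)_z$ therefore gives
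\begin{equation}\label{plow}
\int_0^\infty p^2\,dz\ge\frac{w_0^2}4+\frac{w_0^3}6+\int_{\{\psi<0\}}\tfrac12v^2(3-v)p^2\,dz+\int_0^\infty\chi\Psi\Delta_xu\,dz .
\end{equation}

\emph{Step 3. The last term in \eqref{plow}.} All integrals in this step are over $r<R$. By \eqref{hbound} and interior estimates, $h+|h_r|\le C/R$ on $\{r=R,\ \psi\le1\}$. Together with $\int p^2dz\to0$, this shows that all boundary terms at $r=R$ below tend to $0$ as $R\to\infty$. We omit them.

Regard $\Psi=\frac12(w-u_z)+\frac14(w^2-u_z^2)$ as a function of $u$ and $u_z$. Integrating by parts in $r$, and then in $z$, we find
\[
I:=\iint\chi\Psi\Delta_xu=-\frac14\int (v_0')^2r\,dr+\iint\Big(\chi u(1+w)-\chi_u\Psi-\tfrac14\big(\chi(1+u_z)\big)_z\Big)u_r^2 .
\]
Insert $u_{zz}=-2uw-\Delta_xu$ and $u_z=w-p$. Since $ru_r^2\Delta_xu=\frac23u_r^3+\frac13(ru_r^3)_r$, the term containing $\Delta_xu$ is bounded by $C\int_0^\infty((\lambda+r)^{-3}+r(\lambda+r)^{-4})\,dr\le C\eta^2$. With $\mu(\psi)=\chi(1+w)/4$, the remaining terms give
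\[
I=-\frac14\int (v_0')^2r\,dr-\iint(w^2\mu)_\psi h^2+O\Big(\iint_{\{0<\psi<1\}}ph^2\Big)+O(\eta^2).
\]
Let $M(\psi)=-\int_\psi^\infty\mu\le0$. From $\Delta\psi=-2uD$ we have
\[
(w^2\mu)_\psi=\operatorname{div}(w^2\nabla M)+w^2D(\mu_\psi-2u\mu),
\]
and $\mu_\psi-2u\mu=\frac12+O(v)$ for $\psi\le1$. As $h^2=\psi_{x_1}^2+\psi_{x_2}^2$, \eqref{psieq} gives $\operatorname{div}(w^2\nabla h^2)\ge-4w^3Dh^2$. Hence
\[
-\iint h^2\operatorname{div}(w^2\nabla M)=\iint|M|\operatorname{div}(w^2\nabla h^2)\ge-4\iint|M|w^3Dh^2 .
\]
Now $|M|w\le C\sqrt v$ and $w^2D\le E$, while $p\le CE$ for $0<\psi<1$. Therefore
\begin{equation}\label{Ilow}
I\ge-\frac14\int (v_0')^2r\,dr-\iint_{\{\psi<1\}}\big(\tfrac12+C\sqrt v\big)Eh^2-C\eta^2 .
\end{equation}

\emph{Step 4. The sign.} Combine \eqref{poh}, \eqref{plow} and \eqref{Ilow}, and subtract
\[
\frac\sigma2k(R)=\frac14\int_0^R\big(w_0^2+(v_0')^2\big)r\,dr .
\]
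The terms with $v_0'$ cancel. The other terms on $z=0$ add up to
\[
2G_0-\tfrac12w_0^2-\tfrac16w_0^3=\tfrac32v_0^4-v_0^5+\tfrac16v_0^6,
\]
whose integral is $O(\eta^2)$. Also $E\le4vp$. Letting $R\to\infty$ we obtain
\begin{equation}\label{key}
\frac\sigma2(k^2-k)\le C\eta^2+\iint_{\{\psi<1\}}\big(\tfrac12+C\sqrt v\big)Eh^2-\frac1{32}\iint_{\{\psi<0\}}(3-v)E^2 .
\end{equation}

By \eqref{Emass}, $\int_0^\infty E\,r\,dr\le C$ for each $z$. On $\{\psi<1\}$ we have $z\le\ell+C\log(2+r/\lambda)$. Fix a large $s_0$. Summing over dyadic annuli and using \eqref{hbound}, the part $r\ge\lambda s_0$ of the first integral is at most $C\eta^2(\ell+\log s_0)s_0^{-2}$. For $r\le\lambda s_0$ and $z\le\ell$ we have $v\le Ce^{-(\ell-z)}$. So the term with $\sqrt v$ and the part $z\ge\ell$ contribute at most $C(s_0)\eta^2$.

In what remains put $r=\lambda s$ and $z=t\ell$, with $0<t<1$. For fixed $t$ we have $v\to0$ uniformly. By \eqref{hbound}, the term $u_r^2$ and the last term in \eqref{Emass} then tend to $0$. By Lemma \ref{liouville}, the measures $\lambda^2E\,s\,ds$ converge weakly on $[0,s_0]$ to $2\sigma k_*'\,ds=4v_*^2s\,ds$, and $\lambda h\to k_*/s$ uniformly. We use dominated convergence in $t$ for the first integral of \eqref{key}. For the second we use weak lower semicontinuity and Fatou's lemma. Letting $s_0\to\infty$ afterwards,
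\[
\limsup_{\eta\to0}\frac{\sigma(k^2-k)}{2\eta^2\ell}\le\int_0^\infty\Big(\frac{2v_*^2k_*^2}{s^2}-\frac32v_*^4\Big)s\,ds=\int_0^\infty\frac{y-1}{(1+y)^4}\,dy=-\frac16 ,
\]
where $y=3s^2/4$. Since $k\to1$ and $\ell\ge\frac12\log(1/\eta)$, the proof is complete.
\end{proof}

\subsection{The force along the family of Delaunay solutions}

\begin{lemma}\label{noloss}
Fix a small $\eta>0$. Let $u_n$ be Delaunay solutions with $\delta_n\to0$ and $u_n(0,0)=-1+\eta$. Then a subsequence converges locally to some $U\in\cS_\eta$, and $F(u_n)\to\sigma k(U)$.
\end{lemma}

\begin{proof}
By \eqref{top}, $L_n\to\infty$. A limit $U$ has $U_r\le0$, and $U_z\ge0$ for $z>0$. If $U_z\equiv0$, then $U<0$, so $U\equiv-1$, which is false. If $U_r\equiv0$, then $U$ is a nonconstant periodic function of $z$, which is false too. So $U\in\cS_\eta$ by the strong maximum principle.

In the rest of the proof the constants may depend on $U$. Choose $r_1$ such that $k(r_1)>0.9$ for $U$. We have $T(s,0)\ge0$ for $u_n$. So \eqref{s2} gives $J\ge0.8\,\sigma$ on $[r_1,\rho_1/2]$ for large $n$, and \eqref{s3} gives $z\ge\frac34\log r-C$ on $\Gamma_0$. Thus $\dist((s,0),\Gamma)\ge\frac34\log s-C$. By Lemma \ref{flat}(b), $T(s,0)\le C(1+s)^{-9/4}$. Dominated convergence finishes the proof.
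\end{proof}

We can now prove Theorem \ref{counter}. By Proposition \ref{toda}, choose small numbers $\eta_2<\eta_1$ with $\sup_{\cS_{\eta_1}}k<\inf_{\cS_{\eta_2}}k$. By Lemma \ref{noloss}, for all small $\delta$, any two Delaunay solutions satisfy
\begin{equation}\label{reverse}
u(0,0)=-1+\eta_1,\quad\tilde u(0,0)=-1+\eta_2\quad\Longrightarrow\quad F(u)<F(\tilde u).
\end{equation}
Fix such a $\delta$, so small that also $u_-<-1+\eta_2$. If alternative (B) of Lemma \ref{alt} holds for some Delaunay solution, its three fields and the four fields of Theorem \ref{main}(ii) prove the theorem. Suppose then that (A) holds for all of them. The Delaunay solutions then form a curve, and $F$ is a global coordinate on each of its components.

As in Dancer's construction \cite{D}, one component comes from the cylinder. The radial linearization at $u_c$ has a lowest eigenvalue $-\gamma^2<0$, with a positive eigenfunction $\mathsf e$, and it has no kernel by (C). At $L=\pi/\gamma$ the theorem of Crandall and Rabinowitz \cite{CR} gives solutions $u_c-t\,\mathsf e(r)\cos(\pi z/L)+o(t)$. For small $t>0$ they are Delaunay solutions, by the sign argument in Lemma \ref{alt}. They have $u(0,0)>0$, because Pohozaev's identity gives $W(u_c(0))<0$. Let $\mathcal C$ be a component containing such a solution, parametrized by $F\in(F_1,F_2)$.

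Consider a sequence $u_n$ tending to an end of $\mathcal C$. Since $\delta$ is fixed, $\rho_1$ is bounded by Lemma \ref{flat}(a). So the $u_n$ converge to $u_-$ exponentially in $r$, uniformly in $n$. Moreover $L_n\ge c$, because $Q(\xi)=0$. Along a subsequence one of two things happens.

If $L_n$ converges, the limit of $u_n$ is nonconstant by \eqref{top}. It is not a Delaunay solution, since by (A) it would then be an interior point of $\mathcal C$. So it is independent of $z$. It equals $u_c$ by (C), and $F(u_n)\to F(u_c)$.

If $L_n\to\infty$, the limit of $u_n(r,L_n+z)$ is monotone for $z<0$. As $z\to-\infty$ it tends to a stable planar solution converging to $u_-$, which equals $u_-$ by (S). By monotonicity $u_n(\cdot,0)\to u_-$, and so $F(u_n)\to0$.

Since $F_1\ne F_2$, the second case occurs at one end. Near that end $u(\cdot,0)<0$, so $F>0$, and hence $F_1=0$. As $F$ increases from $0$, the value $u(0,0)$ moves continuously from $u_-$ to a positive number. It therefore equals $-1+\eta_2$ at a smaller force than the first one at which it equals $-1+\eta_1$. This contradicts \eqref{reverse} and proves Theorem \ref{counter}. \qed

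\begin{remark}
By Theorem \ref{main}(iii), the same continuation works without further assumption inside $\{\rho_0>\rho_*\}$, where $L_n\to\infty$ cannot occur. So for small $\delta$, Theorem \ref{main}(iii) applies to solutions with every neck radius between $\rho_*$ and the radius of the cylinder.
\end{remark}

\end{document}
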